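\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A staircase of cylinders]{An infinite staircase of cylinders in del Pezzo surfaces of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a very general del Pezzo surface of degree two, we determine which ample $\mathbb{R}$-divisors of conic bundle type and length one admit a polar cylinder. The answer is an infinite staircase with slopes in $\mathbb{Q}(\sqrt5)$.
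\end{abstract}

\maketitle

The ground field is $\mathbb{C}$.

\section{Introduction}

\subsection{Polar cylinders}
Let $H$ be an ample $\mathbb{R}$-divisor on a smooth del Pezzo surface $S$. An \emph{$H$-polar cylinder} is an open set $S\setminus\Supp(D)$, with $D\equiv H$ effective, that is the product of $\mathbb{A}^1$ and an affine curve. If one exists, we call $H$ \emph{cylindrical}. For an integral divisor this means that the affine cone over $(S,H)$ has a non-trivial $\mathbb{G}_a$-action (\cite{KPZ11}, \cite{KPZ13}). The cylindrical classes form a cone $\mathrm{Amp}^{cyl}(S)$. It is open, because the components of $D$ generate $\mathrm{Pic}(S)$.

I.~Cheltsov, J.~Park, and J.~Won computed this cone for $K_S^2\ge3$ in \cite{CPW17}. It is the whole ample cone, except that on a cubic surface the anticanonical ray must be removed.

\subsection{Degree two}
From now on $K_S^2=2$. Scale $H$ so that $K_S+H$ is pseudo-effective but not big. Then either $K_S+H$ is a positive combination of $r$ disjoint $(-1)$-curves, or
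\[
H\equiv-K_S+aB+a_1E_1+\dots+a_\ell E_\ell,\qquad a>0,\quad 0<a_i<1,
\]
where $B$ is a fiber of a conic bundle and the $E_i$ are components of distinct reducible fibers. In the first case $H$ has birational type and Fujita rank $r$. In the second it has conic bundle type and length $\ell$.

By \cite{CPW17}, the divisor $H$ is cylindrical if $r\ge3$, $\ell\ge3$, or $a>\frac{10}3$, and it is not cylindrical if $r\le1$. The case $r=2$ is the subject of \cite{KW}. For $\ell\le2$ the closest earlier work is due to S.~Jang, J.~Kim, and A.~Perepechko.

\begin{theorem}[{\cite[Lemmas~3.3 and~3.4]{JKP}}]\label{thm:JKP}
A divisor of conic bundle type is cylindrical if $a>1$, or if two $(-1)$-sections of the conic bundle are tangent.
\end{theorem}

They prove a partial converse for $\ell=0$, and ask for a classification when $\ell\le2$ (\cite[Question~1.1]{JKP}). We answer this question for $\ell=1$ on very general surfaces.

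\section{Main Results}

\subsection{The staircase}
Fix a conic bundle on $S$ and a reducible fiber $E+E'$. Up to scaling, a divisor of length one is
\begin{equation}\label{eq:H}
H\equiv-K_S+aB+(1-b)E,\qquad a>0,\quad 0<b<1.
\end{equation}
Put $\varphi=\frac{1+\sqrt5}2$, $\theta=\frac{23-8\sqrt5}{11}=0.4646\ldots$, and
\[
l_n(a)=a-\frac{\varphi(1-na)}{2n+1+\varphi}.
\]
Define $\Phi=\max_{n\ge1}f_n$, where
\[
f_1=l_1,\qquad f_2=\min\Big\{l_2,\ \tfrac12+\theta\big(a-\tfrac12\big)\Big\},\qquad
f_n=\min\Big\{l_n,\ \frac{2-a}{2n-1}\Big\}\quad(n\ge3).
\]
On $(0,1]$ the function $\Phi$ is continuous and $\Phi(a)\le a$, with equality exactly at the points $a=\frac1n$.

\subsection{Main Theorems}
We call $S$ \emph{very general} if it is the blow up of $\mathbb{P}^2$ at the standard projective frame and at three points whose six affine coordinates are algebraically independent over $\mathbb{Q}$.

\begin{theorem}\label{thm:exist}
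On every smooth del Pezzo surface of degree $2$, the divisor \eqref{eq:H} is cylindrical if $b<\Phi(a)$.
\end{theorem}

\begin{theorem}\label{thm:main}
On a very general del Pezzo surface of degree $2$, the divisor \eqref{eq:H} is cylindrical if and only if $b<\Phi(a)$.
\end{theorem}

The closure of the region $b<\Phi(a)$ meets the segment $0<a=b<1$ in an infinite discrete set. Hence the description in degrees at least $3$ has no finite analogue in degree $2$.

\begin{corollary}
For very general $S$, the cone $\mathrm{Amp}^{cyl}(S)$ is not semialgebraic. In particular, it is not a finite union of polyhedral cones.
\end{corollary}

Theorem~\ref{thm:JKP} shows that Theorem~\ref{thm:main} fails on some special surfaces. We do not classify cylindrical divisors on special surfaces, nor those of length two.

Theorem~\ref{thm:exist} is proved in Section~\ref{sec:exist} by mutating toric models in the sense of \cite{GHK}. The link between such mutations, unicuspidal curves, and infinite staircases appears in \cite{MS}. The converse is proved in Section~\ref{sec:absence}.

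Below, the \emph{degree} of a curve $T$ is $-K_S\cdot T$, and a \emph{line} is a $(-1)$-curve. The words \emph{section} and \emph{horizontal} refer to $|B|$.

\section{Cylinders under the staircase}\label{sec:exist}

\subsection{Basic cylinders}\label{sec:basic}
Let $R$ be a line with $R\cdot B=1$ and $R\cdot E=0$. Contracting $E$ to a point $O$ gives a cubic surface $X$. Let $e_1,\dots,e_5$ be the components of its reducible fibers that meet $R$, and put $C=-K_X-R$. Contracting the $e_i$ gives a quadric with rulings $B$ and $C$, and
\begin{equation}\label{eq:classes}
R+\textstyle\sum e_i\sim C+2B,\qquad H\equiv R+C+aB-bE.
\end{equation}

It suffices to find an effective $D\equiv H$ such that $V=S\setminus\Supp(D)$ has a non-trivial $\mathbb{G}_a$-action. Indeed, this is equivalent to some principal open set $\{f\ne0\}\subset V$ being a cylinder, and then $D+\varepsilon\operatorname{div}(f)$ makes that cylinder polar.

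We may also assume that $O$ is a general point of $X$. To see this, specialize a general point to the given one over a discrete valuation ring, over whose fraction field the action is defined. The complement of the closure of $D$ is affine, since $H$ is relatively ample. The corresponding locally nilpotent derivation, multiplied by a suitable power of the uniformizer, is regular on this complement and non-zero on its closed fiber.

Consider a rational surface with an anticanonical cycle of rational curves. A \emph{toric model} is obtained by blowing up nodes of the cycle and then contracting disjoint $(-1)$-curves outside the cycle so as to get a toric pair. Recall that a pair is toric if the number of components of the cycle exceeds the Picard number by two (\cite{Fr}). We assign to a contracted curve the primitive ray of the component that it meets. This ray gives the order of every character along the curve.

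Suppose that one component meets no contracted curve. Then the complement of the other components and the contracted curves is $\mathbb{A}^1\times\mathbb{G}_m$.

Suppose that $\nu$ contracted curves have the ray $r$ and none has the ray $-r$. After further blow ups of nodes, $\pm r$ are the two sections of a toric $\mathbb{P}^1$-fibration. The \emph{mutation} at $r$ contracts, in place of these $\nu$ curves, the other components of their fibers. The new curves have the ray $-r$. The rays on one side of $\mathbb{R}r$ are fixed, and those on the other side change by $v\mapsto v+\nu|\det(r,v)|r$.

\begin{example}\label{ex:tooth}
Let $n\ge1$ and $j=2n+1$. Take a general point $P\in R$ and the member $C_P\in|C|$ through $P$. A dimension count gives
\[
Z\in|B+nC|,\qquad Z'\in|B+(n+1)C|
\]
meeting $R$ only at $P$, with multiplicities $j$ and $j+2$. They are irreducible, because every member of $|C|$ meets $R$ outside $P$. As $P$ varies, $Z$ sweeps out $X$, so we may assume that $O\in Z$.

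Blow up $P$ along $R$ a total of $j+2$ times, with exceptional curves $G_1,\dots,G_{j+2}$. Contracting $Z,Z',e_1,\dots,e_5$ gives a toric model of $(X,R+C_P)$. Its rays are
\begin{gather*}
R=(1,0),\qquad C_P=(j,1),\qquad G_i=(j-i,1)\quad(i\le j),\\
G_{j+1}=(-1,0),\qquad G_{j+2}=(-2,-1).
\end{gather*}
Put $r_{-1}=(2,1)$, $r_0=(1,0)$, and $r_{k+1}=\nu_kr_k-r_{k-1}$, where $\nu_k=5$ for even $k$ and $\nu_k=1$ for odd $k$. Write $r_k=(\beta_k,-\gamma_k)$. Then $\gamma_k,\beta_k$ are consecutive Fibonacci numbers for even $k$ and consecutive Lucas numbers for odd $k$. Thus $\beta_k/\gamma_k\to\varphi$.

Mutate at $r_0,r_1,\dots$ in turn, always fixing the side that contains $R$, $C_P$, and $Z$. The $k$-th model contracts $Z$, a reduced divisor $A_k$ with ray $-r_{k-1}$, and $A_{k-1}$ with ray $r_k$. Here $A_{-1}=\sum e_i$ and $A_0=Z'$. The complement of $R+Z+A_{k-1}+A_k$ in $X$ is a cylinder, and the divisors of characters give
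\begin{gather}
A_k\sim\gamma_k(R+jC)+\beta_k(C+Z),\label{eq:Ak}\\
R+(\beta_k+j\gamma_k)A_{k-1}\sim jZ+(\beta_{k-1}+j\gamma_{k-1})A_k.\label{eq:unit}
\end{gather}
\end{example}

\begin{example}\label{ex:extra}
Take $n=2$, and now let $Z\sim B+2C-E$ denote the proper transform on $S$. Since $O$ is general, it is not on the fiber $B_P$ through $P$.

On the quadric, the members of $|C+2B|$ having contact at least $4$ with $R$ at $P$ form a pencil. Its only reducible member consists of $B_P$ and a curve in $|B+C|$ that meets $Z$ only at $P$. So the member through $O$ gives an irreducible curve $T\sim C+2B-E$ on $S$. There is also $T_0\in|C+3B-E|$ having contact $6$ with $Z$ at $P$. It is irreducible, because every fiber component of $|B|$ that could split off meets $Z$ outside $P$.

Blow up $P$ six times along $Z$ and contract $T,G_4,G_3,G_2,G_1$. The curves $R,E',Z,G_6,G_5$ then form an anticanonical cycle. Contracting $T_0$ and the $e_i$ gives a toric model with rays
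\[
(1,0),\quad(0,1),\quad(-1,1),\quad(-3,2),\quad(1,-1).
\]
The mutation at $(-3,2)$ moves $G_5$ to $(-2,1)$ and produces a curve $A_0$ with ray $(3,-2)$. Continue as in Example~\ref{ex:tooth}. This time $r_{-1}=(-3,2)$, $r_0=(1,0)$, and $r_{k+1}=2\nu_kr_k-r_{k-1}$, so that $\beta_k/\gamma_k\to4+\sqrt5$.

The complement of $R+Z+T+A_{k-1}+A_k$ in $S$ is a cylinder. The order of a character along $T$ is four times its order along $G_5$. Hence
\begin{gather}
A_0\sim3C+5B-3E,\qquad \tfrac2{\gamma_k}A_k\equiv\omega_kA_0-\textstyle\sum e_i\quad(k\ge1),\notag\\
R+\beta_kA_{k-1}\sim Z+8T+\beta_{k-1}A_k,\label{eq:unit2}
\end{gather}
where $\omega_k=2\beta_k/\gamma_k-3\to5+2\sqrt5$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:exist}}
By Theorem~\ref{thm:JKP} we may assume that $a\le1$. The following three cases cover the region $b<\Phi(a)$.

\medskip\noindent\textbf{Case 1.} $a<\frac1n$ and $b<l_n(a)$.

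In Example~\ref{ex:tooth}, put $t=(1-na)/(j\gamma_k+\beta_k)$. By \eqref{eq:classes} and \eqref{eq:Ak},
\[
-K_X+aB\equiv(1-t\gamma_k)R+(a-t\beta_k)Z+tA_k .
\]
The coefficient of $Z$ tends to $l_n(a)$, so it exceeds $b$ for large $k$. A small multiple of \eqref{eq:unit} adds $A_{k-1}$ to the support. Now pull back to $S$ and subtract $bE$.

\medskip\noindent\textbf{Case 2.} $a\ge\frac1n$ and $b<\frac{2-a}{2n-1}$.

Argue in the same way, using \eqref{eq:unit} with $k=0$ and
\begin{equation}\label{eq:right}
-K_X+aB\equiv R+\frac{na-1}{2n-1}\Big(R+\sum e_i\Big)+\frac{2-a}{2n-1}Z .
\end{equation}

\medskip\noindent\textbf{Case 3.} $\frac12<a<1$ and $\frac{2-a}3\le b<f_2(a)$.

We use Example~\ref{ex:extra}. If $b=\frac{2-a}3$, then \eqref{eq:right} represents $H$ by a divisor with support $R+Z+\sum e_i$. Blow up $P$ five times along $R$, and contract the $e_i$ and $R$. The boundary becomes a chain $G_1,\dots,G_5,Z$ with $G_5^2=0$ and $Z^2=-2$. Two elementary transformations make $Z$ a $0$-curve. So the complement has an $\mathbb{A}^1$-fibration over $\mathbb{A}^1$, and hence a $\mathbb{G}_a$-action.

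If $\frac{2-a}3<b\le\frac{1+a}3$, use \eqref{eq:unit2} with $k=0$ and
\[
H\equiv R+\big(\tfrac{1+a}3-b\big)\big(R+\textstyle\sum e_i\big)+\tfrac{2-a}3Z+\big(b-\tfrac{2-a}3\big)T.
\]
Finally, let $b>\frac{1+a}3$. Since $(3\omega_k+1)/(7\omega_k-3)\to\theta$, for large $k$ there are $t,z>0$ with
\[
2a-1=3t+(7\omega_k-3)z,\qquad 2b-1=t+(3\omega_k+1)z.
\]
Then $H\equiv(1-z)R+(1-b+z)Z+tT+\frac{2z}{\gamma_k}A_k$, and \eqref{eq:unit2} finishes the proof. \qed

\section{Absence of cylinders}\label{sec:absence}

\subsection{The main obstructions}
Let $S$ be very general, and suppose that $H$ is cylindrical with $b\ge\Phi(a)$. By openness we may assume that $\Phi(a)<b\le1$. It is convenient to allow $b=1$. Write $H\equiv-K_S+\alpha E+\alpha'E'$, so that $a=\alpha'$ and $b=1+\alpha'-\alpha$. Then
\begin{equation}\label{eq:region}
b>\tfrac56a,\qquad 8\alpha+3\alpha'<11,\qquad 3\alpha+8\alpha'<11 .
\end{equation}
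Indeed, for $n\ge2$ the minimum of $\Phi(a)/a$ on $[\frac1{n+1},\frac1n]$ is $\frac{j\sqrt5}{j\sqrt5+2}$, where $j=2n+1$. On $[\frac12,1]$ one uses $f_2$ for $a\le0.7$ and $f_1$ for $a\ge0.7$. The last two inequalities follow from $1\ge b>l_1(a)$. Note that \eqref{eq:region} implies $a-b=\alpha-1<\frac18$ and $\min\{\alpha,\alpha'\}<1$.

We use two results from \cite[Theorems~1.2.3 and~5.2.3, Lemma~5.2.2]{CPW17}; see also \cite{CPW16} and \cite{KPZ14}.
\begin{itemize}
\item[(I)] For a line $L\subset S$ and $c\ge0$, there is no $(-K_S+cL)$-polar cylinder.
\item[(II)] On a smooth cubic surface, an effective anticanonical $\mathbb{R}$-divisor has all coefficients at most $1$.
\end{itemize}

Let $D_0\equiv H$ define a cylinder. Let $\tilde S\to S$ be the minimal resolution of its pencil, $F$ a general fiber on $\tilde S$, and $\Gamma$ the curve at infinity, so that $\Gamma\cdot F=1$. Adding a small principal divisor, we may assume that the cylinder misses all reducible fibers of $|F|$. We call the components of $D_0$ \emph{boundary curves}. If $E$ has coefficient greater than $1-b$, we replace $D_0$ by $D_0-(1-b)E$, which makes $b=1$.

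Let $\D$ be the set of effective combinations $D$ of boundary curves such that $D\equiv-K_S+\alpha E+\alpha'E'$ for some real numbers $\alpha,\alpha'$. We call $(\alpha,\alpha')$ the \emph{class} of $D$ and put $a_0=\min\{\alpha,\alpha'\}$. The next lemma combines the convexity argument of \cite{CPW17} with an observation from \cite{KPZ11}.

\begin{lemma}\label{lem:D}
Let $D\in\D$.
\begin{enumerate}
\item We have $a_0\ge0$. Consequently, if $D\ge tD'$ with $D'\in\D$ and $0\le t\le1$, then the class of $D$ is at least $t$ times that of $D'$.
\item Let $A\equiv K_S+D$ be effective. Then $\Gamma$ has coefficient at least $2$ in the log pull-back of $D-A$. This also holds for combinations of boundary curves that are not in $\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a_0<0$, then an interior point of the segment from $D_0$ to $D$ contradicts (I). For the consequence, consider $(D-tD')/(1-t)$. For (2), intersect the pull-back of $K_S+D-A\equiv0$ with $F$.
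\end{proof}

On the cubic obtained by contracting $E$, the class $-K-B$ is effective. So (II) shows that all coefficients of $D_0$, apart from that of $E$, are at most $1+a<2$. By Lemma~\ref{lem:D}, applied to $D_0$ with $E$ removed, $\Gamma$ is exceptional over a point $P$. Let $G_1$ be the first exceptional curve, $P_1\in G_1$ the next center (if $\Gamma\ne G_1$), and $B_P$ the fiber of $|B|$ through $P$.

Suppose that $B_P=L+L'$, with coefficients $u\ge u'$ in $D_0$, and that $b=1$ or $B_P\ne E+E'$. Then $D_0-\min\{a,u\}L-u'L'$ has multiplicity greater than $1$ at $P$ by Lemma~\ref{lem:D}, and has degree at most $1$ on $L'$. Hence $P\notin L'$. If $b=1$, we rename $L'$ as $E$. If $b<1$, then removing $E$ from $D_0$ shows in the same way that $P\notin E$. Thus $P\notin E$ in all cases.

Put $\sigma=4$ if $B_P=L+L'\ne E+E'$, and $\sigma=5$ otherwise. We call the $\sigma$ reducible fibers other than $B_P$ and $E+E'$ \emph{ordinary}. If $\sigma=4$, then every $D\in\D$ contains $L$, because $D\cdot L=1$. If $\sigma=5$, then $D\cdot B=2$ and Lemma~\ref{lem:D}(1) give
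\begin{equation}\label{eq:mult}
\mult_PD\le2+a_0,
\end{equation}
provided that $B_P$ is smooth or $\alpha\ge\alpha'$.

On $\tilde S$ the boundary curves and the exceptional curves form a tree of smooth rational curves with normal crossings. So two boundary curves through $P$ meet nowhere else. A boundary curve that misses $P$ is a line meeting exactly one other boundary curve $T$, which passes through $P$. We call it a \emph{leaf} of $T$.

The coefficient of $T$ exceeds the degree of $H$ on the leaf. Hence a leaf is $E$, or $L'$ (a leaf of $L$), or a fiber component meeting a section with coefficient greater than $1$. Such a section has a leaf in every ordinary fiber. It therefore has self-intersection at most $-4$ on $\tilde S$, and passes through $P_1$.

For an exceptional curve $G\ne\Gamma$, a \emph{branch} at $G$ is a connected component of the rest of its fiber in $|F|$ that does not meet $\Gamma$. It is \emph{contractible} if it blows down to a smooth point. Build the fiber by blow ups, starting from the component that meets $\Gamma$. When $G$ appears, it has at most one neighbor on the side away from $\Gamma$. Thus
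\begin{equation}\label{eq:branch}
\text{\emph{at most one branch at $G$ is not contractible.}}
\end{equation}

\begin{lemma}\label{lem:count}
Let $R$ be a smooth boundary curve of degree $\delta$ through $P$. For any other boundary curve $T$ through $P$, put
\[
p_T=\mult_PT,\quad q_T=R\cdot T,\quad \rho_T=\deg T-q_T,\quad d_T=\rho_T-p_T .
\]
For any set of such curves, $\sum d_T\ge-\delta$.
\end{lemma}

\begin{proof}
We use logarithmic deformations, in the spirit of \cite{FZ}. Blow up $P$ and the following centers until the total transform of $R+\sum T$ has simple normal crossings. Let $\mathcal T$ be the sheaf of vector fields tangent to it.

By Serre duality $H^2(\mathcal T)=0$, since on $F$ the sheaf $\Omega^1(\log)\otimes K$ is an extension of $\mathcal O(-3)$ by $\mathcal O(-2)$. Also $H^0(\mathcal T)=0$. Every derivation of $\mathbb{C}$ over $\mathbb{Q}$ deforms the whole configuration to first order, and for very general $S$ these deformations span $H^1(T_S)$. Hence $\chi(\mathcal T)\le\chi(T_S)$.

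Call a center after $P$ free if it is not a node of the total transform of $R$. Let $m_{T,Q}$ be the multiplicity of $T$ at a free center $Q$. By adjunction, the final transform of $T$ has self-intersection $d_T-1-\sum_Qm_{T,Q}$. A blow up lowers the Euler characteristic of the tangent sheaf by $2$, and a boundary component $V$ lowers it by $V^2+1$. So the inequality reads
\begin{equation}\label{eq:count}
\sum_{Q\text{ free}}\Big(\sum_Tm_{T,Q}-1\Big)\le\delta+\sum_Td_T .
\end{equation}
Every term on the left is non-negative.
\end{proof}

We call $T$ \emph{special} if $d_T<0$.

Suppose also that $P_1\in R$. Blow up $P$, and then the following centers for as long as they are nodes of the total transform of $R$. On the resulting surface $Y$ this total transform is a chain $\Delta$, with $G_1$ at its \emph{left} end and $R$ at its \emph{right} end. Each exceptional component has two weights, the orders of $\mathfrak m_P$ and of $R$ along it. We write $G_i$ for the component with weights $(1,i)$.

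Let $G$ be the last exceptional curve and $(p_G,q_G)$ its weights. Put $s=q_G/p_G$ and $w=\operatorname{ord}_G/p_G$. If $G\ne\Gamma$, let $Q\in G$ be the next center. The transform $\tilde T\subset Y$ of a curve $T$ as in Lemma~\ref{lem:count} meets $\Delta$ at one smooth point, and
\begin{equation}\label{eq:toric}
w(T)=\min\{sp_T,q_T\},\qquad T\cdot T'=\min\{p_Tq_{T'},p_{T'}q_T\}+\tilde T\cdot\tilde T'.
\end{equation}
If $Q\notin\tilde T$, then $\tilde T$ is transversal to $\Delta$, is disjoint from the other $\tilde T'$, and has $\tilde T^2=d_T-1\le0$.

We say that $D\in\D$ is \emph{bad} at $G$ if $w(D-a_0B_P)>1+s$, and similarly at $G_i$. By Lemma~\ref{lem:D} and inversion of adjunction, $D$ is bad at $G$ unless $G\ne\Gamma$ and $(\tilde D\cdot G)_Q>1$.

\begin{lemma}\label{lem:left}
Suppose that $R$ is a section and that the left side of $G_j$ is a contractible branch. Let $D\in\D$ contain all horizontal boundary curves. Then either $D$ is bad at some $G_i$ with $i<j$, or $B_P$ lies in this branch and the horizontal part of $D$ has multiplicity $2$ at $P$.
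\end{lemma}

\begin{proof}
The branch contains a boundary curve $T$, meeting some $G_i$, that becomes a $(-1)$-curve when its leaves are contracted. The sum $T^+$ of $T$ and its leaves is nef of degree $i+1$. If $T$ is not horizontal, then $T^+=B_P$. Otherwise $i+1+a_0\le D\cdot T^+<\operatorname{ord}_{G_i}D$.
\end{proof}

Finally, consider a chain of $(-2)$-curves in a branch. By negative definiteness, at most one $(-1)$-curve of the branch meets it, and only at an end.

\subsection{A line through the base point}
Our aim is the following statement.

\begin{proposition}\label{prop:line}
There is a boundary section $R$ that is a line and passes through $P$ and $P_1$, such that no other section has coefficient greater than $1$ in $D_0$. If $\sigma=5$, then the coefficient of $R$ exceeds $\frac12$.
\end{proposition}

We need three lemmas.

\begin{lemma}\label{lem:pair}
Let $\sigma=5$, and let $R,Z$ be boundary sections.
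\begin{enumerate}
\item The divisor $R+Z$ is not equivalent to $-K_S$, $-K_S+E$, or $-K_S+E'$.
\item If $R+Z\sim-K_S+B$, then one of them has degree $3$ and exactly one leaf.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\deg R\le\deg Z$. The class $-K_S$ would give $d_Z=-2$, contrary to Lemma~\ref{lem:count}. In the other cases $d_Z=-\deg R$, so no other curve is special.

Suppose that the assertion fails. The two curves separate on $G_j$, where $j=2$ in (1) and $j=3$ in (2). At that stage their self-intersections lie between $-4$ and $-2$. Each has at most one leaf or at least five, and the one with self-intersection $-2$ does not have exactly one. So neither, with its leaves, is a full fiber or a contractible branch. By \eqref{eq:branch}, the left side of $G_j$ is a contractible branch. It contains a single boundary curve $T$.

In (1), Lemma~\ref{lem:left} and \eqref{eq:mult} give $T=B_P$. Every other horizontal boundary curve $V$ then has $V\cdot R\ge2V\cdot B$ and $V\cdot Z\ge2V\cdot B$. Let $n$ be the total degree of these curves on $B$, counted with their coefficients. If $R+Z\sim-K_S+E$, then
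\[
8+5a=D_0\cdot(2R+3Z)\ge4(2-n)+10n .
\]
So $b\le n\le\frac56a$, contrary to \eqref{eq:region}. The class $-K_S+E'$ similarly gives the false inequality $2-b\le\frac56\alpha$.

In (2), let $V\in\{R,Z\}$ have degree $\delta\le3$ and coefficient $y$. Write $H\cdot V=\delta+\alpha_V$. By \eqref{eq:region}, $2\alpha_V+a<3$. If $T$ meets $G_1$, then $T\cdot(R+Z)=2$ forces $T=B_P$. The class $V-3B$ is non-negative on the boundary curves other than $V$, so
\[
(5-\delta)(1-y)\le\alpha_V-1.
\]
If $T$ meets $G_2$, then it is a section of degree $3$, and the class $2V-3T$ gives
\[
(10-2\delta)(1-y)\le2\alpha_V+1-3a.
\]
Either way $y>a$ for both curves, contrary to Lemma~\ref{lem:D}(1).
\end{proof}

Call a horizontal curve \emph{balanced} if it has the same degree on the two components of each ordinary fiber.

\begin{lemma}\label{lem:W}
No boundary curve is balanced. If no section has coefficient greater than $\frac12$ in $D_0$, then $\sigma=4$, and some boundary section has self-intersection at most $-2$ on the surface obtained from $\tilde S$ by contracting $E$ and $L'$.
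\end{lemma}

\begin{proof}
Contract the component of $B_P$ that misses $P$, if there is one. If $B_P\ne E+E'$, contract also $E$. Follow the resolution of $\Gamma$. If no center is a node of the total transform of $B_P$, put $N=\Gamma$. Otherwise let $N$ be the last curve created in the first run of such nodes. In both cases $N$ comes from a weighted blow up in which $B_P$ is a coordinate axis. Perform this blow up and contract the old fiber. We get a surface $W$ with $\sigma$ reducible fibers. The class $M=-(K_W+N)$ satisfies $M\cdot B=2$ and $M^2=4-\sigma$.

For $D\in\D$, let $D^\circ$ be its proper transform on $W$. If $\alpha\ge\alpha'$ or $B_P=E+E'$, then
\begin{equation}\label{eq:psi}
D^\circ\equiv M-\psi B\quad\text{with }\psi>0 .
\end{equation}
Indeed, $\psi>0$ says that $N$ has negative log discrepancy for $D-a_0B_P$. For $N=\Gamma$ this is Lemma~\ref{lem:D}. Otherwise $N$ has multiplicity at least $2$ in its fiber, so $D^\circ\cdot N\le1$, and inversion of adjunction applies. For the remaining members of $\D$, formula \eqref{eq:psi} holds if we contract $E'$ in place of $E$.

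Suppose that a boundary curve $Z$ is balanced, with $Z\cdot B=n$. Then $Z_1=\frac2nZ$, corrected by a multiple of $L$ if $\sigma=4$, has a class of the form allowed in $\D$. Since the boundary generates $\mathrm{Pic}(S)$, it has another horizontal component. So we can extend the segment from $Z_1$ through $D_0$ to a divisor $Z_2$ not containing $Z$. For $\sigma=4$ the coefficient of $L$ cannot vanish on this segment, because every member of $\D$ contains $L$. Thus $Z_1,Z_2\in\D$.

Choose $W$ so that \eqref{eq:psi} holds for their midpoint. Then $Z_i^\circ\equiv M-\psi_iB$ with $\psi_1+\psi_2>0$. This gives $Z_1^\circ\cdot Z_2^\circ<0$, which is impossible.

Now suppose that no section has coefficient greater than $\frac12$. Then $D_0^\circ$ is horizontal, and $D_0^\circ\cdot M<4-\sigma$. So it has a component $T$ with $M\cdot T<\frac n2(4-\sigma)$, where $n=T\cdot B$. Let $\xi\in\mathbb{Z}^\sigma$ list the differences of the degrees of $T$ on the components of the ordinary fibers. Adjunction gives
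\[
-1\le(K_W+N+T)\cdot T=(n-1)M\cdot T+\tfrac14(\sigma-4)n^2-\tfrac14|\xi|^2 .
\]
Here $|\xi|^2\ge4$, because $\xi\ne0$ and its entries have the parity of $n$. It follows that $n=1$.

For a section $V$ put $\eta_V=-M\cdot V$, so that $V^2=-1-\eta_V$ on $W$. Let $R$ be a boundary section with the largest value $\eta$. We have shown that $\eta>\frac12(\sigma-4)$. For $\sigma=4$ this proves the assertion.

Let $\sigma=5$. Since $D_0^\circ\cdot R<-\eta$, the coefficient of $R$ exceeds $\eta/(1+\eta)$. Hence $\frac12<\eta<1$. Elementary transformations in the fiber over $P$ lead to a smooth model with $K^2=3$ and $R^2=-1$, on which $N$ has weights proportional to $(1,\eta)$ for the fiber and $R$.

On this model $h^0(-K-R)\ge2$. So some anticanonical divisor containing $R$ has weighted order at least $2\eta$. Its transform, plus a non-negative multiple of $N$, is an effective divisor $A\equiv M+(1-\eta)B$ whose horizontal components are at most two sections. We have $D_0^\circ\cdot A<1-2\eta$, while $V\cdot A\ge1-2\eta$ for every boundary section $V$. So the coefficients of these two sections add up to more than $1$, a contradiction.
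\end{proof}

\begin{lemma}\label{lem:four}
Let $\sigma=4$. If a boundary section $R$ is a line disjoint from $E$ and $L'$, then $P_1\in R$.
\end{lemma}

\begin{proof}
Suppose not. Let $x$ and $u$ be the coefficients of $R$ and $L$. The curve $R$ has no leaves, so $\mult_PD_0=1+a+2x$. The rest of $D_0$ has multiplicity $\mu=1+a+x-u$ at $P$.

Suppose first that $P_1\in L$. Use the chain $\Delta$ of $L$. Then $R$ is the only special curve, so
\[
\mu\le(D_0-uL)\cdot(-K_S-L)=2+2a-b-2u.
\]
With $c=u-a$, this says that $b\le1-c-x$. Since $q_G\ge2$ and $D_0\cdot B=2$, the divisor $D_0$ is bad at $G$. By \eqref{eq:toric} this gives $(s+1)x>1$ and $(s+1)(1-c)<1+a$. Therefore $b<ax$. But $x+\mu\le2$ and $c\le1-x$ give $x\le\frac23$, contrary to \eqref{eq:region}.

In the remaining case $R$ and $L$ are $(-2)$-curves on $\tilde S$ meeting $G_1$. Thus $G_1\ne\Gamma$, and $L'$ is a leaf by \eqref{eq:branch}. Then $\mult_PD_0\ge3$, that is, $2x\ge2-a$.

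Consider the member through $P$ of the conic pencil $|-K_S-R+L'|$. It has no boundary component through $P$. An irreducible conic would be tangent to $R$, and a line would be a second special curve for $R$, besides $L$. Intersecting with $D_0-xR$ gives $3+a-b-2x\ge1+a+x$. So $b\le\frac32a-1$, contrary to \eqref{eq:region}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
We obtain $D\in\D$ from $D_0$ by removing $E$ if $b<1$, removing $E'$ if $P\in E'$, and subtracting the largest possible multiple of $B_P$ if $\sigma=4$. In this proof $\alpha$ and $a=\alpha'$ refer to $D$. We still have $0\le\alpha-a\le1$, $\alpha<\frac98$, and $8\alpha+3a<11$. Unless $E'$ was removed, we also have $\alpha-1<\frac a6$.

Let $R$ be a boundary section through $P_1$, of degree $\delta\ge2$ and coefficient $1-z$. Write $D\cdot R=\delta+\alpha_R$ and $\{\alpha_R,\bar\alpha\}=\{\alpha,a\}$. Let $u$ be the coefficient of $L$ if $\sigma=4$, and $u=0$ otherwise. Sum over the components $T\ne R,L$ through $P$, with coefficients $y_T$, and put $\mu=\sum y_Tp_T$ and $\nu=-\sum y_Td_T$. Then
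\begin{equation}\label{eq:nu}
\sum y_T\rho_T=\bar\alpha-\delta+2z,\qquad \nu=\delta-\bar\alpha+\mu-2z .
\end{equation}
If $\sigma=4$, then $\mu=z+u$. By Lemma~\ref{lem:count}, the special curves in these sums satisfy $\sum|d_T|\le\delta+\sigma-5$.

If $D$ is not bad at $G$, then $\mu>1$ and $G=G_j$ for some $j$. If $D$ is bad at $G$, then \eqref{eq:toric} gives
\[
s(\mu-z)+u>1+a,\qquad sz<1+\alpha_R-a+(\delta-2)z.
\]
For $z>0$ these imply
\begin{equation}\label{eq:mu}
\mu-z>\frac{(1+a)z}{1+\alpha_R-a+(\delta+3-\sigma)z}.
\end{equation}

\medskip\noindent\textbf{Case 1.} A section $R$ with the largest coefficient passes through $P_1$ and has $z<\frac12$.

We may assume that $\delta\ge2$. Let $Z$ be another horizontal curve with coefficient $y>\frac12$. A component of an ordinary fiber has degree $1$ on $D$, and either is a leaf or is not in $D$. Hence $Z$ is a section, and $R,Z$ meet different components of each ordinary fiber. So $R+Z$ (or $R+Z+L$ if $\sigma=4$) belongs to $\D$. Its class consists of two non-negative integers differing by at most $1$.

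Suppose that both are at most $1$. If $\sigma=4$, then $\delta=2$ and $Z$ is a line with $d_Z=-2$, which is impossible. If $\sigma=5$, then Lemma~\ref{lem:pair} shows that $Z$ is a line with the required properties. So we may assume that an entry is at least $2$. By Lemma~\ref{lem:D}, all special curves then have
\[
y_T\le\tfrac12\max\{1,\alpha\}<\tfrac9{16},
\]
so that $\nu<\frac9{16}(\delta+\sigma-5)$.

We always have $\mu-2z>-\frac12$, so \eqref{eq:nu} excludes $\delta\ge\sigma-1$. If $\delta=\sigma-2$, then \eqref{eq:mu} gives $\mu-2z>-\frac16$ for $\alpha_R=a$, and $\mu-2z>-\frac3{10}$ for $\bar\alpha=a$. So $\nu>\delta-\frac{13}{10}$, which is again too large.

There remains $(\sigma,\delta)=(5,2)$, where $\nu\le\max\{1,\alpha\}$. If $\bar\alpha=a$, then \eqref{eq:nu} and \eqref{eq:mu} give $\nu-1\ge\frac34(1-a)$, contrary to $8\alpha+3a<11$.

Let $\alpha_R=a$. Then $D$ is bad at $G$. Otherwise $j<(D-(1-z)R)\cdot R=2+a$ would force $j=2$, and the absence of leaves for $z\ge0$ would give $w(D)=4+a-2z>3+a$. The same inequality for $z<0$ follows from $(\tilde D\cdot G)_Q>1$. Thus $\nu>2-\alpha+a\max\{z,0\}$. If $E'$ was removed, then it is one of the special curves counted by Lemma~\ref{lem:count}, so $\nu<\frac9{16}$, which is impossible. Hence $\alpha-1<\frac a6$.

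If all $d_T\ge-1$, then all $\rho_T\ge0$. So \eqref{eq:nu} gives $z>\frac7{16}$, and $\nu>\max\{1,\alpha\}$.

If $d_Z=-2$, then $y_Z\le\frac12$. Indeed, otherwise $R+Z\in\D$ and $\deg Z=R\cdot Z-1$, which forces both entries of its class to be at most $1$. So $\nu\le1$ and $\sum y_T\rho_T\ge-\frac12$. The latter gives $z>\frac3{16}$, and then $\nu>1$, a contradiction.

\medskip\noindent\textbf{Case 2.} Case 1 does not hold.

Then no section has coefficient greater than $1$. Suppose that $\mult_PD>2+a$. Then $\sigma=4$ by \eqref{eq:mult}. On the quartic del Pezzo surface obtained by contracting $E$ and $L'$, the divisor $D-aL$ becomes effective and anticanonical, with multiplicity greater than $2$ at $P$. By (II), the blow up of $P$ is not a smooth cubic, so $P$ lies on a line of the quartic. This line is a boundary section, and Lemma~\ref{lem:four} finishes the proof.

Suppose that $\mult_PD\le2+a$. A boundary section $V$ that misses $P_1$ has
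\[
\deg V+a\le D\cdot V=\mult_PD+(\deg V-3)y_V,
\]
so $y_V\le\frac12$. Thus all sections have coefficient at most $\frac12$. So do all other horizontal curves: being unbalanced, each meets some component of an ordinary fiber at least twice.

By Lemma~\ref{lem:W}, $\sigma=4$. Let $R$ be the section given by that lemma. It passes through $P_1$ by Lemma~\ref{lem:four}. Suppose that $\delta\ge2$.

Then $D$ is bad at $G$. Otherwise $G=G_j$, and the branch containing $R$ is not contractible, so the left branch is. Since $\mult_PD<3$, the curve $L'$ is not a leaf. So $D$ is bad at some $G_i$ by Lemma~\ref{lem:left}, and hence at $G_j$, because $(\tilde D\cdot G_j)_Q>1$.

Now \eqref{eq:nu} and \eqref{eq:mu} give $\nu>\frac12(\delta-1)$. Indeed, the resulting lower bound is concave in $z$, so it suffices to check $z=0$ and $z=1$, using $\alpha-1<\min\{\frac a6,\frac18\}$. This contradicts $y_T\le\frac12$.
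\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $R$ be the line of Proposition~\ref{prop:line}. Interchanging $E$ and $E'$ if necessary, assume that $R\cdot E=0$. We use the notation $e_i$ and $C$ of Subsection~\ref{sec:basic}.

We remove the leaves from $D_0$ as follows. Remove $E$, remove $E'$ if it is a leaf, and subtract a multiple of $B_P$ to remove $L'$. If $R$ has coefficient $1+u>1$, also subtract $u(2R+\sum e_i)$ and divide by $1-u$. Note that $2R+\sum e_i\in\D$ has $(a,b)=(2,0)$. We obtain
\[
D=(1-z)R+\Omega\in\D,\qquad 0\le z<1,
\]
where all components of $\Omega$ pass through $P$. From now on $a=\alpha'$ and $b=1+\alpha'-\alpha$ refer to $D$.

These operations preserve \eqref{eq:region}; if $E'$ was a leaf, then $b=1+z>a$. If $\sigma=5$, then $z<\frac12$. Extending $q_T$, $\rho_T$, and $p_T$ linearly to $\Omega$, we get
\[
q=2+a-z,\qquad\rho=a-b+2z,\qquad\mu=\mult_P\Omega.
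\]
By Lemma~\ref{lem:count}, there is at most one special curve $Z$, and $d_Z=-1$. In particular $\rho\ge0$. If $P\in E'$, then $b\le1$. Otherwise $D\cdot E'\ge1-z$ gives $b\le1+z$. In either case $q\le3$.

If $u>0$, then $z=0$ and $b\le a<1$, so $E'$ was not a leaf. Hence, for $\sigma=5$, the curve $R$ with its leaves is a contractible branch at $G_j$, $j\ge2$, only if $j=5$ and $z=0$.

Write $\Omega=yZ+\Omega'$, with $y=0$ if there is no special curve. Let $q',\rho',\mu'$ refer to $\Omega'$, and put
\[
d=\rho'-\mu'\ge0,\qquad t=\Omega'\cdot E .
\]
Thus $\mu=\rho+y-d$. Let $\Xi$ be the part of $\tilde\Omega'$ that passes through $Q$, and put $g=\Xi\cdot G$. Both are zero if $G=\Gamma$. Note that $p_Gg\le\rho'$.

\begin{lemma}\label{lem:hodge}
The curve $\tilde Z$ is a $(-2)$-curve transversal to $\Delta$, and $\tilde Z\cdot\tilde\Omega'\le d$. With $\lambda=\min\{g^2,2gt\}$,
\[
\Omega'^2\le q'\rho'+\lambda,\qquad \Omega^2\le q(\rho+y)-2y^2+\lambda .
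\]
If $G=G_j$ and its left branch is contractible, one may take $\lambda=g^2/(j-1)$.
\end{lemma}

\begin{proof}
For $G=\Gamma$ this follows from \eqref{eq:toric}. Let $G\ne\Gamma$, and put $\Theta=-K_Y-\Delta$. Then $\Theta^2=-2$ and $\Theta\cdot\tilde T=d_T$, and $\Theta$ has degree $1$ on each end of $\Delta$.

By \eqref{eq:branch} we can contract the left or the right branch at $G$. Afterwards $G$ is an end of the chain, and
\[
G^2\ge0,\qquad\Theta\cdot G=1,\qquad\Theta^2\ge-1,\qquad(\Theta+E)^2\ge0.
\]
Since $\chi(\Theta)=\Theta^2+2>0$, the class $\Theta$ is now effective. If $Q\in\tilde Z$, then $\Theta\cdot\tilde Z=-1$. So $\tilde Z$ is a component of $\Theta$, and $\tilde Z\cdot G=1$ because $G$ is nef. Adjunction gives $\tilde Z^2=-2$. Inequality \eqref{eq:count} for the set $\{Z,T\}$ gives $\tilde Z\cdot\tilde T\le d_T$.

The Hodge index theorem for $\Xi,G,\Theta$ gives
\begin{equation}\label{eq:hodge}
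\Xi^2\le2gd\quad\text{if }\Theta^2\ge0,\qquad \Xi^2\le2gd+\frac{g^2}{1+G^2}\quad\text{if }\Theta^2=-1.
\end{equation}
For $\Xi,G,\Theta+E$ it gives $\Xi^2\le2g(d+t)$.

Suppose that $G=G_j$ and the left branch is contracted. By negative definiteness, the curves $G_1,\dots,G_{j-1}$ disappear from the ends of their chain. Each of them raises $G^2$ or $\Theta^2$, and the last raises both. So $G^2+\Theta^2\ge j-3$.

In all cases $\Xi^2\le2gd+\lambda$. By \eqref{eq:toric}, $\Omega'^2\le q'\mu'+\Xi^2$ and $\Omega^2\le q\mu+(y\tilde Z+\Xi)^2$. Since $q_G\ge2$, we have $q'\ge2g$, and $q\ge2(g+y)$ if $Q\in\tilde Z$. The inequalities follow.
\end{proof}

\begin{lemma}\label{lem:bad}
The divisor $D$ is bad at $G$. If $\sigma=5$ and $G\ne\Gamma$, then $G\ne G_2$.
\end{lemma}

\begin{proof}
If $q_G\ge3$, then $\tilde\Omega\cdot G\le q/3\le1$. So let $G=G_2\ne\Gamma$. The branch containing $R$ is not contractible, so the left one is. It suffices to show that $D$ is bad at $G_1$. For $\sigma=5$ this contradicts \eqref{eq:mult}. For $\sigma=4$ it implies badness at $G_2$ when $\tilde\Omega\cdot G>1$.

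By Lemma~\ref{lem:left} we may assume that $B_P$ lies in the left branch. For $\sigma=4$ we then have $\mult_PD\ge3$, as required.

Let $\sigma=5$. The horizontal part of $\Omega$ has multiplicity $1+z>\rho$. So $Z$ exists, is horizontal, and has $y\ge1+z-\rho$. It is a section with $R\cdot Z\le2$. By Lemma~\ref{lem:pair}(1) it meets some $e_i$, so $y\le z$. Hence $\rho\ge1$, which gives $b<a<1$ and $z>\frac7{16}$.

Let $v$ be the coefficient of $B_P$. Put $y'=y$ if $Z$ meets $G_1$, and $y'=0$ otherwise. Then $q=2(1+z)+v-y'$, while $D\cdot Z\ge1+a$ gives $2y'\le1+v-a$. So $3z\le1$, a contradiction.
\end{proof}

By \eqref{eq:toric}, badness yields
\begin{equation}\label{eq:slope}
s(\mu-z)>1+a_0,\qquad(s+1)z<\max\{1,b\}.
\end{equation}
Put
\[
h=q+\tfrac\rho2=2+\tfrac{3a-b}2,\qquad\kappa=bh-\tfrac34b^2-\tfrac54a^2 .
\]
Direct computation gives $\Omega^2=q\rho+\kappa+\rho^2/4$. So Lemma~\ref{lem:hodge} becomes
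\begin{equation}\label{eq:star}
\kappa\le yh-2y^2+\big(\lambda-\tfrac14\rho^2-\tfrac12y\rho\big).
\end{equation}

\medskip\noindent\textbf{Case 1.} There is no special curve, or $q_Z=1$.

In the second situation $Z$ is a line, $\rho'=\rho$, and $\Omega^2=\Omega'^2+2y\mu'-y^2$. So Lemma~\ref{lem:hodge} gives $\kappa\le\lambda$ in both situations.

We have $y\le\mu'-z$, because $D\cdot Z\ge1$. Badness gives $s(\mu'-z)+y>1+a_0$, so $(s+1)(\rho-z)>1+a_0$. Together with \eqref{eq:slope},
\[
(a-b+z)\max\{1,b\}>(1+a_0)z .
\]
If $b>1$, this forces $a>b$, contrary to \eqref{eq:region}. If $b\le1$, it gives $az<a-b<\frac a6$, so $\rho<\frac12$ and $\lambda<\min\{\frac14,b\}$. But $\kappa\ge b(2-\frac54b)\ge\min\{\frac34,b\}$, a contradiction.

\medskip
From now on $q_Z\ge2$. Then $\sigma=5$, since $L$ would be special, and so $z<\frac12$. If $Z\cdot E=0$, then $C\cdot Z=p_Z-1$, so $Z$ is the member of $|C|$ through $P$. This contradicts Lemma~\ref{lem:pair}(1). Thus $Z\cdot E\ge1$.

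The point $(a,b)$ lies in the polygon with the following vertices, and differs from $(0,0)$ and $(1,1)$.
\[
\begin{array}{c|cccccc}
(a,b)&(0,0)&(\frac9{13},\frac{15}{26})&(1,1)&(\frac{25}{22},\frac32)&(\frac12,\frac32)&(0,1)\\[2pt]\hline
h&2&11/4&3&65/22&2&3/2\\
\kappa&0&0.737\ldots&1&1.130\ldots&1&3/4
\end{array}
\]

\medskip\noindent\textbf{Case 2.} $p_Z\ge2$.

Then $p_G\ge2$ and $\rho\ge y+2g$. So \eqref{eq:star} gives $\kappa\le yh-\frac{11}4y^2$, where $y\le b$. If $11b\le2h$, this gives $2b^2\le\frac54a^2$, contrary to $b>\frac56a$. Otherwise it gives $\kappa\le h^2/11$. But $\kappa-h^2/11$ is concave, and is positive at the last five vertices and on the part of the line $11b=2h$ inside the polygon. This is a contradiction.

\medskip\noindent\textbf{Case 3.} $Z\cdot E\ge2$.

Then $y=cb$ with $c\le\frac12$. The function $\kappa-cbh+2c^2b^2$ is strictly concave and is non-negative at the six vertices. So $\kappa>yh-2y^2$. To contradict \eqref{eq:star}, it suffices to show that $\lambda\le\frac14\rho^2+\frac12y\rho$.

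This is clear if $G=\Gamma$ or $p_G\ge2$. Let $G=G_j\ne\Gamma$, so that $j\ge3$. If the right branch is contractible, then $j=5$ and $z=0$. Hence $\rho<\frac18$ and $y\ge\frac q5-\rho>\frac32\rho$, which suffices.

Otherwise we may take $\lambda\le\rho^2/(j-1)$. This settles $j\ge5$. We need $\rho\le2y$ for $j=3$, and $\rho\le6y$ for $j=4$. Lemma~\ref{lem:left} gives $\mu-z\ge(1+a_0)/(j-1)$. Therefore
\begin{align*}
2y-\rho&\ge1+a_0-4z-3(a-b)&&(j=3),\\
6y-\rho&\ge2+2a_0-8z-7(a-b)&&(j=4).
\end{align*}
For $b\le1$ these are positive because $z<1/(j+1)$ by \eqref{eq:slope}. For $b>1$ they are positive because $a_0=1+a-b$, $a<b$, and $z<\frac12$.

\medskip\noindent\textbf{Case 4.} $p_Z=Z\cdot E=1$.

For a class $T$, put $m_T=C\cdot T$ and $\xi_T=(m_T-2T\cdot e_i)_{i=1}^5$. Then
\[
T\cdot T'=\tfrac12(q_Tm_{T'}+q_{T'}m_T)+\tfrac14(m_Tm_{T'}-\xi_T\cdot\xi_{T'})-(T\cdot E)(T'\cdot E).
\]
For $\Omega$ we have $m=a+2z$ and $\xi=(a,\dots,a)$. For $Z$ we have $m_Z=1$ and $\xi_Z\in\{\pm1\}^5$. For $\Omega'$ we have $m'=m-y=\mu'+d+t$.

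Put $j=q_Z$, and let $\Sigma$ be the sum of the entries of $\xi_Z$. By \eqref{eq:toric} and Lemma~\ref{lem:hodge}, $Z\cdot\Omega'\le\min\{j\mu',q'\}+d$. This can be rewritten as
\begin{equation}\label{eq:Z}
\Sigma a-4y-m\ge2|q'-j\mu'|+(2j-4)(d+t).
\end{equation}

Suppose that $\Sigma\le3$. For $j\ge4$ we get $2a\ge4b$, which is false. For $j=3$, parity gives $\Sigma\le1$, so $y\le0$, which is false. For $j=2$ we get $3a\ge4b-3m+2q$, that is, $\rho\ge1$. Then $b<a<1$ and $z>\frac7{16}$. So \eqref{eq:slope} gives $\frac79(1+a)<\mu-z\le a+z$, which is false as well.

Hence $\Sigma=5$. This means that
\[
Z\sim B+nC-E,\qquad j=2n+1,\qquad n\ge1 .
\]
Put $\varepsilon=a-y$. Then $m'=\varepsilon+2z$ and $q'-jm'=2(1-na)-(2j+1)z$, and the left side of \eqref{eq:Z} equals $4\varepsilon-2z$. We claim that
\begin{equation}\label{eq:claim}
b\le f_n(a).
\end{equation}

\medskip\noindent\textbf{Subcase 4.1.} $E$ is a leaf.

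Then $t=0$, $y=b$, and $\lambda=0$. The inequality $\Omega'^2\le q'm'$ says that $m'^2\le5\varepsilon^2$, so $z\le\varepsilon/\varphi$. From \eqref{eq:Z} we get $\varepsilon+jz\ge1-na$. Together these give $b\le l_n(a)$. This proves \eqref{eq:claim} if $n=1$ or $na\le1$.

Let $na>1$. If $n=2$, then $b\le q/5\le\frac12+\frac15(a-\frac12)$, which suffices. If $n\ge3$, then \eqref{eq:Z} gives $na-1\le\varepsilon+d$ and $(j-2)d\le2\varepsilon$. Hence
\[
\varepsilon\ge\tfrac{j-2}j(na-1)\ge\tfrac2{j-2}(na-1),
\]
that is, $b\le\frac{2-a}{2n-1}$.

\medskip\noindent\textbf{Subcase 4.2.} $E$ is not a leaf.

Then $Z$ has no leaves, and $n\ge2$ by Lemma~\ref{lem:pair}(2). Either $Q\in\tilde Z$, or $\tilde Z$ is a branch at $G_j$ that is not contractible. By \eqref{eq:branch}, the left or the right side of $G_j$ is a contractible branch.

For $n=2$, put $k=\Omega'\cdot B\ge t$. Then $\Omega'\equiv kC+m'B-tE-z\sum e_i$, and \eqref{eq:classes} gives
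\begin{equation}\label{eq:vector}
(2a-1,\ 2b-1)=(2m'-k-3z,\ 2t-k+z).
\end{equation}
It suffices to show that $n=2$ and that this vector lies in the convex cone $\{(v_1,v_2):v_1\ge0,\ v_2\le\theta v_1\}$.

Suppose that the right side is a contractible branch. Then $j=5$, $z=0$, and $2k+m'=q'\le5\mu'\le5(m'-t)$. So $2m'-k\ge\frac52t$, while $2t-k\le t$. This suffices, as $\frac25<\theta$.

Suppose that the left side is a contractible branch. It contains a single boundary curve $T$. This curve has $p_T=\rho_T=1$ and $Z\cdot T=q_T\in\{1,2n\}$. On the other hand,
\[
Z\cdot T=B\cdot T+n+(n-1)E\cdot T,\qquad E\cdot T\le B\cdot T.
\]
So either $T\sim Z+E-e_i$ for some $i$, or $n=2$ and $T\sim C+2B-E$.

In the first situation every component $V$ of $\Omega'$ has $V\cdot e_i\ge V\cdot(Z-T)\ge p_V$. Thus $z\ge\mu'>0$ and $d+t\ge\varepsilon+z$, contrary to \eqref{eq:Z}.

In the second situation $T$ contributes a positive multiple of $(3,1)$ to \eqref{eq:vector}. Remove $T$ from $\Omega'$, keep the letters $k,m',t$ for the remainder $\Omega''$, and put $p=\mult_P\Omega''$. Then
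\[
4p=T\cdot\Omega''=m'+2k-t.
\]
Blow up $P$ five times along $R$ and contract the left branch. Then $Z,G_5,R$ is a chain, and $-K-Z-G_5-R\sim E'$ has square $-1$. Blow up the centers of $\Gamma$ for as long as they are nodes of this chain, and repeat the proof of Lemma~\ref{lem:hodge}. This time the first inequality in \eqref{eq:hodge} applies. With $c=E'\cdot\Omega''=k-t\ge0$, we obtain
\[
\min\{R\cdot\Omega'',Z\cdot\Omega''\}=5p,\qquad \Omega''^2\le p\max\{R\cdot\Omega'',Z\cdot\Omega''\}+2pc.
\]
Here $R\cdot\Omega''=2k+m'-5z$, $Z\cdot\Omega''=k+2m'-t$, and $\Omega''^2=2km'-t^2-5z^2$.

If $Z\cdot\Omega''=5p$, then $2k=3p-c$ and $2m'=5p-c$. The conditions become
\[
10z\le p-3c,\qquad p^2-20pz+20z^2+7c^2\ge0 .
\]
They imply $z\le\zeta p+\frac c6$, where $\zeta=\frac{5-2\sqrt5}{10}$. The contribution to \eqref{eq:vector} is
\[
\big(\tfrac72p-\tfrac12c-3z,\ \ \tfrac32p-\tfrac52c+z\big).
\]
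It lies in the cone, because $(\frac32+\zeta)/(\frac72-3\zeta)=\theta$.

If $R\cdot\Omega''=5p$, then $k=p+c+5z$ and $m'=3p-2c-5z$. The conditions become
\[
10z\le p-3c,\qquad p^2-20pz+80z^2+c(30z-3p)+4c^2\ge0 .
\]
They imply $11z\le p-c$. Indeed, otherwise $c<\frac p{23}$ and $\frac{2p}{23}<z\le\frac p{10}$, and the quadratic expression is negative. The contribution to \eqref{eq:vector} is $(5p-5c-18z,\ p-c+6z)$. It lies in the cone, because $\frac{17}{37}<\theta$. This proves \eqref{eq:claim}.

\medskip
By \eqref{eq:region} and \eqref{eq:claim} we have $b<1$. So $E$ and $E'$ were not interchanged, and $E'$ was not a leaf. The original point $(a,b)$ of $H$ therefore lies on or below the segment that joins the point of $D$ to $(2,0)$. Since $f_n$ is concave and $f_n(2)\ge0$, the original point also satisfies $b\le f_n(a)\le\Phi(a)$. This contradicts our assumption. Together with Theorem~\ref{thm:exist}, this proves Theorem~\ref{thm:main}. \qed

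\begin{thebibliography}{99}

\bibitem{CPW16} I.~Cheltsov, J.~Park, J.~Won, \emph{Affine cones over smooth cubic surfaces}, J. Eur. Math. Soc. \textbf{18} (2016), 1537--1564.

\bibitem{CPW17} I.~Cheltsov, J.~Park, J.~Won, \emph{Cylinders in del Pezzo surfaces}, Int. Math. Res. Not. (2017), no.~4, 1179--1230.

\bibitem{FZ} H.~Flenner, M.~Zaidenberg, \emph{$\mathbb{Q}$-acyclic surfaces and their deformations}, Contemp. Math. \textbf{162} (1994), 143--208.

\bibitem{Fr} R.~Friedman, \emph{On the geometry of anticanonical pairs}, arXiv:1502.02560.

\bibitem{GHK} M.~Gross, P.~Hacking, S.~Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. \textbf{2} (2015), 137--175.

\bibitem{JKP} S.~Jang, J.~Kim, A.~Perepechko, \emph{Polar cylinders of conic bundle type on smooth del Pezzo surfaces of degree two}, arXiv:2612.13538.

\bibitem{KW} J.~Kim, J.~Won, \emph{Cylinders in smooth del Pezzo surfaces of degree 2}, Adv. Geom. \textbf{25} (2025), 71--91.

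\bibitem{KPZ11} T.~Kishimoto, Yu.~Prokhorov, M.~Zaidenberg, \emph{Group actions on affine cones}, CRM Proc. Lecture Notes \textbf{54} (2011), 123--163.

\bibitem{KPZ13} T.~Kishimoto, Yu.~Prokhorov, M.~Zaidenberg, \emph{$\mathbb{G}_a$-actions on affine cones}, Transform. Groups \textbf{18} (2013), 1137--1153.

\bibitem{KPZ14} T.~Kishimoto, Yu.~Prokhorov, M.~Zaidenberg, \emph{Unipotent group actions on del Pezzo cones}, Algebr. Geom. \textbf{1} (2014), 46--56.

\bibitem{MS} D.~McDuff, K.~Siegel, \emph{Sesquicuspidal curves, scattering diagrams, and symplectic nonsqueezing}, arXiv:2412.00561.

\end{thebibliography}

\end{document}
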